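# An exact inherent structure temperature in models for fragile and strong glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inherent structure description of aging is reconsidered for the solvable fragile and strong glass models of Leuzzi and Nieuwenhuizen, where it has been regarded as inexact in every limit. A temperature is defined from the slope of the configurational entropy at fixed basin shape. It contains neither the bath temperature nor the vibrational free energy, and it obeys an exact fluctuation-dissipation relation at all times, for any thermal history. The thermodynamic effective temperature is also recovered exactly from the inherent structures. For general smooth landscapes with the same dynamics, including frustrated lattice models in any dimension, a Clausius inequality shows that the new temperature becomes exact in mean square in the limit of large moves.

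## 1. Introduction

A cold glass former vibrates rapidly inside a basin of its potential energy and only seldom passes to another one. The minimum of the basin is called an inherent structure (IS) [1]. Since the vibrations follow the heat bath, the history of an aging glass is stored in the sequence of IS's that it visits. One would therefore like to read its effective temperature from that sequence.

Two prescriptions are in common use. The first matches the IS energy to its equilibrium value at another temperature [2]. The second corrects for the dependence of the vibrational free energy on the depth of the basin [3,4].

Leuzzi and Nieuwenhuizen [5] tested the IS approach on a model of harmonic oscillators and spherical spins (HOSS), whose effective temperature $T_e$ is known from the exact dynamics [6]. Energy matching missed $T_e$. A quasi-static prescription of their own came closer but also missed it, and they concluded that the approach has no exact limit. Leuzzi [7] later found that the prescription of [3] fails as well at any positive temperature. He also found that a single effective temperature is insufficient in part of the fragile regime and in the Kovacs protocol [8].

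In the present paper we show that the IS approach can be made exact. We label an IS by its energy and by the shape of its basin, and we differentiate the configurational entropy at fixed shape. The resulting temperature $T_*$ has three properties.

1. In the HOSS model it relates the autocorrelation to the response exactly, at all times and for every thermal history, Eq. (3.3).
2. It equals $T_e$ whenever the effective field of [6] equals the applied field. Adding one rate term, also read from the IS's, gives $T_e$ in all cases, Eq. (3.5).
3. In interacting, non-convex landscapes it approaches the effective temperature when the Monte Carlo steps are large, Eqs. (4.5) and (4.6). Quasi-equilibrium is not assumed.

Section 2 recalls the models. Section 3 introduces $T_*$ and compares it with the earlier definitions. Section 4 treats general landscapes, for which the estimates are given in the appendix.

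## 2. The models and their dynamics

### A. Hamiltonian and inherent structures

The HOSS model [5,6] couples slow oscillators $x_i$ to fast spins $S_i$, with $\sum_iS_i^2=N$:

$$
\mathcal H=\sum_{i=1}^N\Big(\frac K2x_i^2-Hx_i-Jx_iS_i-LS_i\Big). \tag{2.1}
$$

We take $K$, $J$ and $D=HJ+KL$ positive. With $m_k=N^{-1}\sum_ix_i^k$, we set

$$
y_i=x_i+\frac LJ,\quad h=\frac DJ,\quad m=\frac1N\sum_iy_i,\quad q=\frac1N\sum_iy_i^2,\quad \sigma=q-m^2=m_2-m_1^2 . \tag{2.2}
$$

As in [5], the quench acts on the fast variables, so each configuration $\{x_i\}$ labels an IS. Minimization over the spins gives its energy $Ne$. Integration over them gives its free energy $\mathcal H_{\rm eff}=N(e+f_v)$. Up to constants,

$$
e=\frac K2q-hm-J\sqrt q,\qquad f_v(q,T)=J\sqrt q-w+\frac T2\log\frac{w+T/2}{T}, \tag{2.3}
$$

where $w=\sqrt{J^2q+T^2/4}$. The vibrational part depends on the IS only through $q$, which we call the *shape* of the basin. The configurational entropy per site is

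$$
s=\tfrac12(1+\log\sigma). \tag{2.4}
$$

The gradient of the free energy is $\partial\mathcal H_{\rm eff}/\partial y_i=\tilde Ky_i-h$, with

$$
\tilde K=K-\frac{J^2}{w+T/2}=\tilde K_{\rm is}+\kappa,\qquad \tilde K_{\rm is}=K-\frac J{\sqrt q},\qquad \kappa=\frac{J\sqrt q-w+T/2}{q}. \tag{2.5}
$$

Note that $\partial_q\tilde K>0$, and that $0<\kappa<T/2q$ for $T>0$. Like [5], we consider states with $\tilde K>0$.

### B. Dynamics

In the parallel Monte Carlo dynamics [9], all the $x_i$ receive independent Gaussian displacements of variance $\Delta^2/N$. A move that changes $\mathcal H_{\rm eff}$ by $z$ is accepted with probability $W(z)=\min(1,e^{-z/T})$. One unit of time is $N$ attempts, and $N\to\infty$ is taken first. The strong glass has constant $\Delta$. The fragile glass has $\Delta^2=8\sigma[B/(\sigma-m_0)]^\gamma$, with positive constants $B$, $m_0$ and $\gamma$.

We write the equations of motion in a form that will also serve in section 4. Let $O=(O_j)$ be extensive observables such that $\mathcal H_{\rm eff}/N$ is a function of $O/N$, with gradient $c$. Define

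$$
a_{jl}=\frac{\nabla O_j\cdot\nabla O_l}N,\qquad b_j=\frac{\nabla^2O_j}N,\qquad a_H=c\cdot ac,\qquad b_H=c\cdot b . \tag{2.6}
$$

For large $N$, the proposed increment $Y$ of $O$ is Gaussian with mean $\Delta^2b/2$ and covariance $\Delta^2a$, and $z=c\cdot Y$ (see the appendix). Put

$$
T_c=\frac1{\beta_c}=\frac{a_H}{b_H},\qquad \alpha^2=\frac{\Delta^2b_H^2}{8a_H}. \tag{2.7}
$$

The density of accepted changes is

$$
P(z)\propto W(z)\exp\Big(\frac{\beta_cz}2-\frac{z^2}{2\Delta^2a_H}\Big),
$$

so $P(z)/P(-z)=\exp[(\beta_c-1/T)z]$. Thus $T_c$ is the effective temperature of energy exchanges, as studied by Ritort [10]. In the aging regime of the HOSS models, $\alpha^2$ grows like $\log t$ [5].

Let $\bar z$ be the mean of $P$. Gaussian regression of $Y$ on $z$ gives the mean accepted increment

$$
\bar Y=\frac{\Delta^2}2\,b-\Big(\frac{\Delta^2\beta_c}2-\frac{\bar z}{a_H}\Big)ac . \tag{2.8}
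$$

Because $W$ is non-increasing, $\bar z<\Delta^2b_H/2$. We shall also need the bound

$$
\beta_c\bar z\ge-2 . \tag{2.9}
$$

For $\beta_c\le0$ it follows from $\bar z<0$. For $\beta_c>0$, discarding the moves with $z>0$ lowers the mean, and dropping the factor $\exp(-z^2/2\Delta^2a_H)$ lowers it again. What remains is an exponential density with mean $-2/\beta_c$.

With $A$ the acceptance rate, Eq. (2.8) yields

$$
\frac{d}{dt}\frac{O_j}N=\frac\Gamma2b_j-G\,\frac{\nabla O_j\cdot\nabla\mathcal H_{\rm eff}}N,\qquad \Gamma=A\Delta^2,\quad G=A\Big(\frac{\Delta^2\beta_c}2-\frac{\bar z}{a_H}\Big)>0 . \tag{2.10}
$$

If $T_c\ge T$, then $-2T_c\le\bar z\le0$. Since $\Delta^2b_H/2=4\alpha^2T_c$, the ratio of diffusion to mobility is then

$$
\frac\Gamma{2G}=(1-r)T_c,\qquad 0\le r\le\frac1{2\alpha^2}. \tag{2.11}
$$

In the HOSS model, $b_H=\tilde K$ and $T_c=\tilde K(\sigma+\mu_1^2)$, where $\mu_1=h/\tilde K-m$. Equation (2.10) reduces to the equations of [5,6], in the form

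$$
\dot m=G(h-\tilde Km),\qquad \dot\sigma=\Gamma-2G\tilde K\sigma . \tag{2.12}
$$

### C. Two temperature thermodynamics

The effective temperature and effective field of [5,6] are

$$
T_e=\tilde K\sigma,\qquad H_e=H-\tilde K\mu_1 . \tag{2.13}
$$

We call a state *quasi-static* if $\mu_1=0$. It then maximizes $s-(e+f_v)/T_e$, and $T_c=T_e$. Equilibrium is the quasi-static state with $T_e=T$.

## 3. Inherent structure approach at fixed basin shape

### A. Definition of the temperature

Between two IS's of equal shape, the free energy difference equals the energy difference, whatever the bath temperature. This motivates the definition

$$
\frac1{T_*}=\frac{\partial s(e,q)}{\partial e}\bigg|_q .
$$

At fixed $q$ we have $de=-h\,dm$ and $ds=-m\,dm/\sigma$. Hence

$$
T_*=\frac{h\sigma}m=\frac{D\,(m_2-m_1^2)}{Jm_1+L}. \tag{3.1}
$$

Only the IS and the zero temperature landscape enter. The same combination occurs in the static saddle point equations of [5], but it is not used there out of equilibrium. That shape and depth evolve independently in an aging liquid was observed by Mossa and Sciortino [11].

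### B. An exact fluctuation-dissipation relation

Let the bath temperature follow any protocol, with either choice of $\Delta$. Consider the autocorrelation

$$
C(t,t_w)=\frac1N\sum_iy_i(t)y_i(t_w)-m(t)m(t_w).
$$

To define the conjugate response, add a field $\zeta\omega_i$ on the oscillators from time $t_w$ onwards, with independent random signs $\omega_i$. Set $m_\omega=N^{-1}\sum_i\omega_iy_i$ and $\chi(t,t_w)=\lim_{\zeta\to0}m_\omega(t)/\zeta$.

The field changes $a_H$ by $\zeta^2-2\zeta\tilde Km_\omega$ and adds $2G\zeta m_\omega$ to $\dot q$. Both terms are of second order in $\zeta$, so $G$ and $\tilde K$ are unchanged to first order. The quantities $C$ and $m_\omega$ are linear in $y(t)$, and Eq. (2.10) gives

$$
\partial_tC=-G\tilde KC,\qquad \partial_t\chi=G(1-\tilde K\chi), \tag{3.2}
$$

with $C(t_w,t_w)=\sigma(t_w)$ and $\chi(t_w,t_w)=0$.

By (2.12), $m/h$ obeys the same equation as $\chi$. The difference $m/h-\chi$ therefore obeys the same equation as $C$. Comparing the values at $t=t_w$, we find $m(t)/h-\chi=C(t,t_w)\,m(t_w)/h\sigma(t_w)$. In terms of (3.1),

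$$
\boxed{\;\chi(t,t_w)=\frac{C(t,t)}{T_*(t)}-\frac{C(t,t_w)}{T_*(t_w)}\;} \tag{3.3}
$$

for all $t\ge t_w$. This is the equilibrium fluctuation-dissipation theorem, with each correlation divided by the IS temperature at its earlier time.

No expansion in time or temperature has been made. Equation (3.3) holds for the strong glass, and for the fragile glass at every $\gamma$, above or below the Kauzmann temperature. It also holds throughout a Kovacs protocol.

The relation determines $T_*$ uniquely. Suppose that another function satisfies (3.3) and equals the bath temperature at an initial time $t_0$ when the system is in equilibrium. Setting $t_w=t_0$ shows that it equals $T_*$ at all later times. Even $T_e$ satisfies (3.3) only to the extent that it agrees with $T_*$.

The equality of the equations for $\chi$ and $m/h$ reflects rotational symmetry. It is a form of the familiar link between transverse response and magnetization in vector models (see [12] for the aging case). The new point is that the temperature it produces is a slope of the IS entropy.

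### C. Recovering the thermodynamic effective temperature

Equations (2.13) and (3.1) give

$$
\psi\equiv1-\frac{T_e}{T_*}=1-\frac{\tilde Km}{h}=\frac{H-H_e}h . \tag{3.4}
$$

Thus $T_*=T_e$ in every quasi-static state, however far $T_e$ is from $T$.

No function of the instantaneous IS can equal $T_e$ for all histories, because a jump of $T$ changes $T_e$ and leaves the IS unchanged. The sequence of IS's does suffice. Their overlap defines a material time [13],

$$
\xi(t)-\xi(t_w)=-\log\frac{C(t,t_w)}{C(t_w,t_w)},
$$

and (3.2) shows that $d\xi=G\tilde K\,dt$. Denote $d/d\xi$ by a prime. The first of Eqs. (2.12) becomes $m+m'=h/\tilde K$. Furthermore,

$$
\partial_{t_w}\chi=-Ge^{\xi(t_w)-\xi(t)},\qquad \partial_{t_w}C=G\tilde K(\sigma+\sigma')e^{\xi(t_w)-\xi(t)},
$$

with the prefactors taken at $t_w$. For $T_e$ and for the differential ratio $T_{\rm FD}=-\partial_{t_w}C/\partial_{t_w}\chi$ we obtain

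$$
T_e=\frac{h\,\sigma}{m+m'},\qquad T_{\rm FD}=\frac{h\,(\sigma+\sigma')}{m+m'} . \tag{3.5}
$$

These identities hold for every history. Their right hand sides contain only IS data.

We now bound the rate term during isothermal aging, for as long as $T_e\ge T$ and hence $T_c\ge T$. We assume $m>0$ initially, as after any quench from equilibrium. From (2.11) and (2.12),

$$
q'=\frac{2h^2}{\tilde K^2}(\psi-\psi_0),\qquad \psi_0=\frac{r\tilde KT_c}{h^2},\qquad 0\le\psi_0\le\frac{4T_c^2}{h^2\Delta^2}.
$$

Differentiating (3.4) then gives

$$
\psi'=-\psi-\Lambda(\psi-\psi_0),\qquad \Lambda=\frac{2hm\,\partial_q\tilde K}{\tilde K^2}>0 .
$$

If $\psi>\psi_0$ then $\psi'<-\psi$, and if $\psi<0$ then $\psi'>-\psi$. Counting $\xi$ from any starting time, we conclude that

$$
\Big|1-\frac{T_e}{T_*}\Big|\le\max\Big\{|\psi(0)|e^{-\xi},\ \max_{[0,\xi]}\frac{4T_c^2}{h^2\Delta^2}\Big\}. \tag{3.6}
$$

Fix $T$ and the initial state, and let $\Delta\to\infty$. For the fragile glass this means $B\to\infty$, and $\Delta$ below stands for its smallest value along the trajectory. Three bounds hold independently of $\Delta$:

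- $q$ is bounded above, because $\mathcal H_{\rm eff}$ decreases.
- $m\ge\min(m(0),h/K)$, by (2.12).
- $\tilde K$ stays away from zero, because $\dot q=\Gamma-2G(\tilde Kq-hm)$ is positive whenever $\tilde K\le hm/q$.

It follows that $T_c=\tilde Kq-2hm+h^2/\tilde K$ is bounded. Hence $(e+f_v)'=-rT_c=O(\Delta^{-2})$, and releasing any fixed amount of free energy per site takes a material time of at least order $\Delta^2$. From then on, (3.6) gives $T_e/T_*=1+O(\Delta^{-2})$. In this limit the instantaneous IS alone gives the exact $T_e$, at any bath temperature and arbitrarily far from equilibrium.

### D. Comparison with the earlier definitions

The earlier IS temperatures keep a finite error in the same limit. To see this, we evaluate them in quasi-static states at $T>0$. The definition proposed in [5] gives

$$
T_{e2}^{(\rm is)}=\tilde K_{\rm is}\sigma=T_e-\kappa\sigma<T_e . \tag{3.7}
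$$

For the other two we expand to first order in $T_e-T$. Let $F=e+f_v$ and $U=F-T\partial_TF$. Their gradients in the $(m,q)$ plane obey $\nabla U=\nabla e+u\nabla q$ and $\nabla F=\nabla U+v\nabla q$, where

$$
u=\frac{J^2}2\Big(\frac1{J\sqrt q}-\frac1w\Big)>0,\qquad v=\frac{J^2}2\Big(\frac1w-\frac1{w+T/2}\Big)>0 .
$$

Let $\Sigma$ be the inverse of the Hessian of $F/T-s$ at equilibrium, which is positive definite. Write $\langle X,Z\rangle=\nabla X\cdot\Sigma\nabla Z$. From (2.4), $\Sigma\nabla q$ is a positive multiple of $(m,\sigma+2m^2)$. Therefore $\langle e,q\rangle$ has the sign of $T-\kappa(\sigma+2m^2)$, which is positive because $\kappa<T/2q$. Consequently $\langle e,U\rangle$ and $\langle F,U\rangle$ are positive too.

The quasi-static state is displaced from equilibrium by $\Sigma\nabla F\,(T_e-T)/T^2$. The equilibrium state at a nearby temperature $T_1$ is displaced by $\Sigma\nabla U\,(T_1-T)/T^2$. Matching their IS energies, as in [2], gives

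$$
\frac{T_1-T}{T_e-T}\to\frac{\langle e,F\rangle}{\langle e,U\rangle}=1+v\,\frac{\langle e,q\rangle}{\langle e,U\rangle}>1 . \tag{3.8}
$$

The temperature of [3] is $T_{\rm int}=dF/ds$. Here $F$ is taken at the bath temperature, and the derivative is along the equilibrium curve at the point $T_1$. On that curve $T_1ds=de+\partial_qf_v(q,T_1)\,dq$. We also have $\partial_T\partial_qf_v=v/T$ and, at $T_1=T$, $dq/ds=T\langle q,U\rangle/\langle F,U\rangle$. These relations give $T_{\rm int}-T\simeq(T_1-T)\langle U,U\rangle/\langle F,U\rangle$, so that

$$
\frac{T_{\rm int}-T}{T_e-T}\to1-uv\,\frac{\langle q,q\rangle\langle U,U\rangle-\langle q,U\rangle^2}{\langle e,U\rangle\langle F,U\rangle}<1 . \tag{3.9}
$$

Equations (3.7)–(3.9) quantify the kind of discrepancy reported in [5,7]. They show that it is present for all positive $K$, $J$, $D$ and $T$. In the same states, the error of $T_*$ is zero.

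## 4. Interacting landscapes

### A. The temperature at fixed shape

Let $O_0(x)$ now be a general IS energy on $\mathbb R^N$, and let $O_1,\dots,O_k$ be shape variables:

$$
\mathcal H_{\rm eff}=O_0+Nf(O_1/N,\dots,O_k/N;T). \tag{4.1}
$$

For harmonic vibrations one shape variable suffices, namely the sum of the logarithms of the frequencies. With $a$ and $b$ from (2.6), define

$$
\lambda=a^{-1}b,\qquad \beta_*=1/T_*=\lambda_0 . \tag{4.2}
$$

This is the several-variable form of Rugh's geometric expression for an entropy slope [14], known in statistics as score matching [15]. It involves neither $f$ nor $T$. Adding a smooth extensive function of the shape to $O_0$ changes $\beta_*$ only by $O(1/N)$.

In the HOSS model, the observables $(Nm,Nq)$ give $\lambda=(-m/\sigma,1/2\sigma)=\nabla s$. After the change of variables to $(e,q)$, Eq. (4.2) therefore reproduces (3.1).

The mismatch between the IS description and the effective temperature $T_c$ is measured by

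$$
\Xi=\frac1N\Big|\sum_j\lambda_j\nabla O_j-\beta_c\nabla\mathcal H_{\rm eff}\Big|^2=\lambda\cdot b-\beta_cb_H\ \ge\ a_\perp(\beta_*-\beta_c)^2 . \tag{4.3}
$$

Here $Na_\perp$ is the squared norm of the part of $\nabla O_0$ orthogonal to all the shape gradients. The inequality follows by projecting those gradients out.

### B. A Clausius inequality

We make the following assumptions, with $k$ and all bounds independent of $N$.

(i) The $O_j$ are twice continuously differentiable, with Hessians of operator norm at most $M$. Moreover $|b(x)-b(x')|\le M|x-x'|/\sqrt N$.

(ii) The first and second derivatives of $f$ are bounded by $M$. The step $\Delta$ is a Lipschitz function of $O/N$, bounded above and away from zero.

(iii) On a set $\Omega\subset\mathbb R^N$, the eigenvalues of $a$ are bounded above and away from zero.

Finite range interactions with bounded second and third derivatives satisfy (i). They may be disordered, frustrated and non-convex.

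Let $x^0,x^1,\dots$ be the successive IS's, counting accepted moves only, at any bath temperature $T\ge0$. Let $\rho_0$ be the density of $x^0$. In the appendix we prove the following statement.

*Fix $\tau,\varepsilon>0$ and, for each $N$, a probability density $\nu$. With probability tending to one as $N\to\infty$,*

$$
\frac1N\sum_{l<n}\Big[\beta_c\bar z+\frac{\Delta^2}2\,\Xi\Big](x^l)\le\frac1N\log\frac{\rho_0(x^0)}{\nu(x^n)}+\varepsilon \tag{4.4}
$$

*for every $n\le\tau N$ such that $x^0,\dots,x^n\in\Omega$.*

The right hand side plays the role of an entropy change. It has to cover both the usual term $\int dF/T_c$ and the accumulated mismatch.

The inequality is sharp. Equation (2.8) shows that the bracket equals $\lambda\cdot\bar Y$, and in the HOSS model $\lambda=\nabla s$. The left hand side is then the change of $s$. So is the logarithm on the right, if $\rho_0$ and $\nu$ are product Gaussians with the initial and final values of $m$ and $\sigma$.

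Suppose now that $\rho_0\le e^{-Ns_0}$ and that $\Omega$ has volume at most $e^{Ns_1}$. Choose $\nu$ uniform on $\Omega$, and use (2.9) and (4.3). The result is

$$
\boxed{\;\frac1N\sum_{l<n}\Delta^2a_\perp\Big(\frac1{T_*}-\frac1{T_c}\Big)^2\le2(s_1-s_0)+\frac{4n}N+2\varepsilon\;} \tag{4.5}
$$

The right hand side contains no barrier height, no relaxation time and no $\Delta$.

The scale $n\sim N$ is the one on which the system ages. Indeed, take $\nu$ uniform on any set of volume $e^{Ns_2}$. Equations (4.4) and (2.9) show that a trajectory in $\Omega$ needs at least $N(s_0-s_2-\varepsilon)/2$ moves to reach that set, however large $\Delta$ is. After a quench that lowers the equilibrium entropy, the system is therefore out of equilibrium for a number of moves of order $N$.

### C. A frustrated lattice model

The condition that the trajectory stay in $\Omega$ can be replaced by conditions on the landscape. Take $T>0$ and constant $\Delta$. Besides (i) and (ii), assume the following.

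(iv) $\mathcal H_{\rm eff}(x)\ge|x|^2/M-MN$. Both $\mathcal H_{\rm eff}(0)$ and the $|\nabla O_j(0)|^2$ are at most $MN$. The density $\rho_0$ is at most $e^{MN}$ and is supported in $|x|^2\le MN$.

(v) For every $R>0$ and real $s_2$ there is an $a_0>0$ with this property: for large $N$, the part of the ball $|x|^2\le RN$ where $a$ has an eigenvalue below $a_0$ has volume at most $e^{Ns_2}$.

*Then, with probability tending to one,*

$$
\frac1{\tau N}\sum_{l<\tau N}\Big(\frac1{T_*(x^l)}-\frac1{T_c(x^l)}\Big)^2\le\frac{\rm const}{\Delta^2}, \tag{4.6}
$$

*where the constant depends on $\tau$, $T$ and the bounds in the assumptions, but not on $\Delta$.*

As an example, replace the oscillators by a soft-spin Edwards–Anderson model on a cubic box in any dimension $d$, with free boundaries:

$$
\mathcal H=\sum_iV(x_i)-\sum_{\langle ij\rangle}J_{ij}x_ix_j-J\sum_ix_iS_i . \tag{4.7}
$$

The couplings $J_{ij}=\pm1$ are arbitrary. The potential $V$ may have several wells. We require only that $V''$ and $V'''$ be bounded and that $V(x)\ge(d+1)x^2-{\rm const}$.

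Take the first two sums as $O_0$, with $O_1=|x|^2$ and $f=f_v-J\sqrt q$. Conditions (i) and (ii), and the conditions on the landscape in (iv), follow directly. Condition (v) is verified in the appendix. The IS temperature of this model thus becomes exact in mean square as $\Delta\to\infty$, for every choice of the couplings.

## 5. Conclusions

The discrepancies found in [5,7] come from the way the IS temperature was defined. The earlier definitions either leave out the shape dependence of the vibrational free energy, or tie the shape to the depth as in equilibrium. At fixed shape the vibrational free energy drops out. In the HOSS models this gives an exact fluctuation-dissipation relation, and the sequence of IS's gives $T_e$ and $T_{\rm FD}$ without approximation. The shape remains an independent variable, so a state with $H_e\ne H$ is still not specified by one effective temperature.

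For interacting landscapes we have shown that $T_*$ approaches the temperature of energy exchanges in mean square along the trajectory. The two-time relation (3.3) has been derived only for the autocorrelation of the HOSS model. All our results concern parallel Monte Carlo dynamics, with IS's obtained by quenching the fast variables. They also require that the energy can vary at fixed shape. In molecular liquids both the IS energy and the shape factor are measurable [11], so the definition could be tested there.

## Appendix: Proof of the Clausius inequality

For non-interacting variables, the large $N$ limit of this dynamics and its entropy decay were established in [16]. Here we work directly with the finite chain and use path reversal, as in integral fluctuation theorems [17]. The idea of bounding departures from equilibrium relations by entropy production goes back to [18]. A static bound on configurational temperatures in terms of Fisher information is given in [19].

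In parts 1 and 2, error terms are uniform on $\Omega$ and may depend on all the bounds in (i)–(iii).

### 1. A single move

Let $x\in\Omega$. Let $\delta$ be the proposed displacement, with Gaussian density $\phi_x$. Put $x'=x+\delta$ and $Y=O(x')-O(x)$, and define

$$
X_1=Y-\delta\cdot\nabla O(x),\qquad X_2=\delta\cdot[\nabla O(x')-\nabla O(x)],\qquad X_3=|\delta|^2 .
$$

The heat equation and Gaussian integration by parts give

$$
\mathbb EX_1=\frac{\Delta^2}2\int_0^1\mathbb E\,b(x+\sqrt u\,\delta)\,du,\qquad \mathbb EX_2=\Delta^2\,\mathbb E\,b(x+\delta),\qquad \mathbb EX_3=\Delta^2 .
$$

By (i), these means are $\Delta^2b(x)/2$, $\Delta^2b(x)$ and $\Delta^2$, up to $O(N^{-1/2})$. The gradients of the $X_i$ with respect to $\delta$ are $O(|\delta|)$.

For a function $g$ of a standard Gaussian vector, $\mathbb E|g-\mathbb Eg|^4\le3(\pi/2)^4\,\mathbb E|\nabla g|^4$ [20]. The fourth central moments of the $X_i$ are therefore $O(N^{-2})$.

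Set $\eta=N^{-1/8}$. Call the move *regular* if $x\in\Omega$, if $|Y|\le\log N$, and if the $X_i$ lie within $\eta$ of $\Delta^2b(x)/2$, $\Delta^2b(x)$ and $\Delta^2$, respectively. By Markov's inequality and the Gaussian tail of $\delta\cdot\nabla O(x)$, a proposal is irregular with probability $O(N^{-3/2})$.

In a regular move, $a$, $b$, $c$ and $\lambda$ change by $O(N^{-1/2})$, and $\Delta$ changes by $O(N^{-1}\log N)$. Define

$$
Y^+=\delta\cdot\nabla O(x)+\tfrac12\Delta^2(x)b(x),\qquad Y^-=\delta\cdot\nabla O(x')-\tfrac12\Delta^2(x')b(x').
$$

Regularity gives

$$
Y=Y^\pm+O(\eta),\qquad \mathcal H_{\rm eff}(x')-\mathcal H_{\rm eff}(x)=c\cdot Y^\pm+O(\eta), \tag{A.1}
$$

where $c$ may be taken at either end of the move.

The vector $Y^+$ has exactly the Gaussian density $p_x$ with mean $\Delta^2b/2$ and covariance $\Delta^2a$. The density of $c\cdot Y^+$ is bounded, since $c_0=1$. As $W$ is monotone with values in $[0,1]$, a shift of its argument by $O(\eta)$ changes it by $O(\eta)$ in mean absolute value.

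The true acceptance probability is thus $A_N(x)=A(x)+o(1)$, where $A(x)=\int p_x(Y)W(c\cdot Y)\,dY$ is bounded away from zero. Hence, with probability tending to one, all those among the first $\tau N$ accepted moves that start in $\Omega$ are regular.

By the Cauchy–Schwarz inequality, the accepted increment $Y_l=O(x^{l+1})-O(x^l)$ has conditional mean $\bar Y(x^l)+o(1)$. Its conditional variance is bounded. Doob's maximal inequality then gives

$$
\sum_{l<n}\lambda(x^l)\cdot Y_l=\sum_{l<n}\Big[\beta_c\bar z+\frac{\Delta^2}2\Xi\Big](x^l)+o(N) \tag{A.2}
$$

in probability, uniformly for $n\le\tau N$ up to the exit from $\Omega$.

### 2. Reversal of the trajectory

The transition density between successive IS's is

$$
\mathcal K(x,x')=\frac{\phi_x(x'-x)\,W\big(\mathcal H_{\rm eff}(x')-\mathcal H_{\rm eff}(x)\big)}{A_N(x)}.
$$

We claim that, for $x'\in\Omega$,

$$
\int_{(x,x')\ \rm regular}dx\ \mathcal K(x,x')\,e^{\lambda(x)\cdot Y}\le1+o(1). \tag{A.3}
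$$

To prove this, we refer every factor to the endpoint $x'$. Put $\varrho=\Delta^2(x)/\Delta^2(x')=1+O(N^{-1}\log N)$. Then

$$
\log\frac{\phi_x(\delta)}{\phi_{x'}(\delta)}=\frac N2\Big[(\varrho-1)\Big(\frac{|\delta|^2}{\Delta^2(x)}-1\Big)+\varrho-1-\log\varrho\Big]=O(\eta\log N).
$$

Also $A_N(x)=A(x')+o(1)$ and $\lambda(x)\cdot Y=\lambda(x')\cdot Y^-+o(1)$. By (A.1), the factor $W$ is at most $W(c(x')\cdot Y^--\eta')$, where $\eta'$ is a constant multiple of $\eta$.

After these replacements we extend the integral to all $\delta=x'-x$. Under $\phi_{x'}$, the vector $Y^-$ has exactly the density $p_{x'}(-Y^-)$. The choice $\lambda=a^{-1}b$ gives the Gaussian identity

$$
p_{x'}(-Y)\,e^{\lambda(x')\cdot Y}=p_{x'}(Y).
$$

The integral in (A.3) is therefore at most

$$
\frac{1+o(1)}{A(x')}\int p_{x'}(Y)\,W(c\cdot Y-\eta')\,dY=1+o(1),
$$

as claimed.

Now consider

$$
Z_n=\frac{\nu(x^n)}{\rho_0(x^0)}\exp\sum_{l<n}\lambda(x^l)\cdot Y_l ,
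$$

set to zero unless the first $n$ moves are regular and $x^n\in\Omega$. In its expectation $\rho_0$ cancels. Integrating successively over $x^0,\dots,x^{n-1}$ with (A.3), and finally over $x^n$, gives

$$
\mathbb EZ_n\le(1+o(1))^n=e^{o(N)}.
$$

The probability that $Z_n>e^{N\varepsilon/2}$ for some $n\le\tau N$ is at most $(\tau N+1)e^{o(N)-N\varepsilon/2}$, which tends to zero. Together with (A.2), this proves (4.4).

### 3. Confinement of the trajectory

We now derive (4.6). For constant $\Delta$, detailed balance makes $A_Ne^{-\mathcal H_{\rm eff}/T}$ an invariant density of $\mathcal K$.

On the support of $\rho_0$ we have $\mathcal H_{\rm eff}=O(N)$. The proposed change of $\mathcal H_{\rm eff}$ has bounded mean modulus there. By Jensen's inequality $A_N$ is bounded below there, and in particular it exceeds $e^{-N}$ for large $N$. Hence

$$
\rho_0\le e^{M'N}A_Ne^{-\mathcal H_{\rm eff}/T},
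$$

with $M'$ independent of $\Delta$. By invariance, the density of every $x^n$ obeys the same bound. Condition (iv) then provides an $R\ge M$, independent of $\Delta$, such that $|x^n|^2>RN$ has probability at most $e^{-N}$ for each $n$.

Take $s_0=-M$ and $s_2=s_0-2\tau-1$. Let $a_0$ and the set $\mathcal B$ of volume at most $e^{Ns_2}$ be given by (v). Let $\Omega$ be the part of the ball where all eigenvalues of $a$ are at least $a_0/2$.

The initial point lies outside $\mathcal B$ with probability tending to one. A regular move changes $a$ by $o(1)$, so the first point of the trajectory in $\mathcal B$ would still belong to $\Omega$. By the last paragraph of section 4B, reaching it takes more than $\tau N$ moves.

With probability tending to one, the trajectory therefore stays in $\Omega\setminus\mathcal B$, where $a_\perp\ge a_0$. Equation (4.5), with $s_1=\frac12(1+\log2\pi R)$, gives (4.6).

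### 4. Condition (v) for the lattice model

Let the box have side $\ell$, so that $N=\ell^d$. On the ball $|x|^2\le RN$ we have $|\nabla O_0|^2=O(N)$. Constants below are independent of $N$ and of $a_0$, which we take small.

If $a$ has an eigenvalue below $a_0$, then

$$
|u_0\nabla O_0+2u_1x|^2\le{\rm const}\cdot a_0N
$$

for some $(u_0,u_1)$ in a fixed finite $\sqrt{a_0}$-net of the unit circle. If $|u_0|\le a_0^{1/4}$, this confines $x$ to a ball of squared radius ${\rm const}\cdot\sqrt{a_0}N$. Otherwise it confines the vector $g=\nabla O_0+2(u_1/u_0)x$ to such a ball.

In the second case, cut the box into $\ell$ layers. For a site $i$ in layer $j<\ell$, the component $g_i$ is a function of layers $1,\dots,j$, plus or minus the value of $x$ at the neighbouring site in layer $j+1$. Consider the map that sends $x$ to its first layer together with the components of $g$ on the first $\ell-1$ layers. It is a triangular bijection and preserves volume.

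The first layer lies in a ball of dimension $N/\ell$ and radius $\sqrt{RN}$, whose volume is $e^{o(N)}$. In both cases the volume is thus at most $e^{o(N)}({\rm const}\cdot\sqrt{a_0})^{N/2}$. Summing over the net and taking $a_0$ small proves (v).
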